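\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cO{\mathcal O}
\newcommand\IB{\mathsf{Ind}(\mathsf{Ban}_R)}
\newcommand\wotimes{\mathbin{\widehat{\otimes}}}
\newcommand\Lotimes{\mathbin{\widehat{\otimes}}^{\mathbb L}}
\newcommand\sslash{\mathbin{/\mkern-6mu/}}
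\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}

\begin{document}
\title{Dagger algebras over the integers and homotopy epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ring of integer power series which overconverge on a closed polydisc is Noetherian for every polyradius, and that every matrix over it is a strict morphism of ind-Banach modules. It follows that overconvergent analytifications and rational localizations over $\Z$ are flat and have no higher homotopy. We also show that, over an arbitrary Banach ring, a morphism of derived dagger algebras is a homotopy epimorphism exactly when it is a Weierstrass localization locally on the Berkovich spectrum, and that a finite family of these is conservative exactly when it is jointly surjective. Over $\Z$, this identifies the homotopy monomorphism topology with the topology of finite covers by affinoid domains. As an application, we compute the Hochschild homology of the analytification of any finitely generated ring, without inverting any prime.
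\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work in analytic geometry relative to the category $\IB$ of inductive systems of Banach modules over a Banach ring $R$, as developed in \cite{BK17,BB,BKK}. Affine spaces are dual to commutative algebras in this category. The role of open immersions is played by \emph{homotopy epimorphisms}, the morphisms $A\to B$ for which $B\Lotimes_AB\to B$ is an equivalence. A principal attraction of this approach is that $R$ may be $\Z$ with its usual absolute value, so that complex and $p$-adic spaces become fibres of one object. The building blocks proposed for such a geometry in \cite{BB,Pau} are the \emph{dagger algebras}, that is, the quotients of the rings
\[
\Z\{x/r\}^\dagger=\Big\{\sum_J a_Jx^J\in\Z[[x_1,\dots,x_n]]\ :\ \sum_J\abs{a_J}\rho^J<\infty\text{ for some }\rho>r\Big\}.
\]

For this to be a usable theory, it has to produce the expected spaces and the expected topology. Over a non-trivially valued field it does \cite{BK17,BB}. Over a general Banach ring, Ben-Bassat and Mukherjee \cite{BM} showed that analytifications and derived Weierstrass, Laurent and rational localizations are homotopy epimorphisms. Two questions remain. The first is whether these derived constructions agree with the classical ones. Even for a complete intersection, strict exactness of the analytified Koszul complex is left open in \cite[Example 7.5]{BM}. The second is whether there are any other homotopy epimorphisms. For overconvergent geometry, we answer the first question over $\Z$ and the second over every Banach ring.

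We now describe the contents of each section.

Section \ref{sec:prelim} fixes the framework and defines \emph{strictly Noetherian} algebras. These are Noetherian algebras over which linear equations can be solved with bounds. Over a field the bounds come from the open mapping theorem, which fails over $\Z$ (Example \ref{ex:omt}).

Section \ref{sec:Z} contains our first main result, Theorem \ref{thm:Z}: \emph{the algebra $\Z\{x/r\}^\dagger$ is strictly Noetherian for all $n$ and all $r\in\R_{>0}^n$.} Noetherianity is due to Harbater for $n=1$ \cite{Har}, and the problem in several variables is discussed by Poineau in \cite{PoiNote}. Building on \cite{Poi}, Lemanissier and Poineau proved Noetherianity when all $r_i<1$ \cite[Chapter 8]{LP}, and we know of no earlier proof for general $r$. The restriction matters, because the localization $\{\abs b\geq\lambda\}$ with $\lambda\leq1$ adjoins a variable of radius $1/\lambda\geq1$. The monograph \cite{LP} also proves Theorems A and B and Tate acyclicity for coherent sheaves on overconvergent affinoids over $\Z$, flatness of analytification on local rings, and a Weierstrass division theorem with norm estimates. Our proof does not use these results. It treats all the non-archimedean places at once by division with perturbed weights, in the manner of Grauert and Hironaka. It treats the archimedean places by Frisch's theorem \cite{Fri}, and glues by Cartan's method, as is also done in \cite{LP}. The obstacle for general $r$ is that the archimedean fibres, which are the complex polydiscs of radius $r^t$ for $t\geq1$, need be neither nested nor bounded. We overcome it by carrying out a finiteness argument of the type of \cite{Fri,Siu} in the o-minimal structure $\R_{\mathrm{an},\exp}$.

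In Section \ref{sec:flat} we deduce that overconvergent analytifications and rational localizations over $\Z$ are flat and discrete (Theorem \ref{thm:flat}). In particular, the Koszul complexes mentioned above are strictly exact.

Section \ref{sec:hepi} contains our second main result, Theorem \ref{thm:GG}: \emph{over any Banach ring, a morphism of derived dagger algebras is a homotopy epimorphism if and only if it is a Weierstrass localization locally on the Berkovich spectrum.} Theorem \ref{thm:cover} adds that the covers are the jointly surjective families. Over a field, the corresponding statements for discrete algebras in \cite{BK17,BB} rest on the Gerritzen--Grauert theorem \cite{GG,Tem}. That theorem is not available in our generality, and we prove a version of it by Newton's method. The concluding step, which splits off an idempotent ideal, follows \cite{BK17}. Combining the two main results, we find that over $\Z$ the homotopy epimorphisms of dagger algebras are the affinoid domain embeddings in the classical sense, that they are flat, and that Tate's complex is strictly exact (Theorem \ref{thm:classical}).

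Finally, Section \ref{sec:HH} turns the derived base change formula of \cite{BM} into a computation of the individual Hochschild homology groups of an analytification over $\Z$. This is an integral and global counterpart of the $p$-adic formula in \cite{CCMT}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ind-Banach modules and bounded families}

Banach rings are commutative and unital, with submultiplicative norms. Radii are positive. Inequalities between polyradii, and powers $\rho^t$, are taken componentwise. We write $R\{x/\rho\}$ for the Banach algebra of series with $\norm{\sum a_Jx^J}_\rho=\sum\abs{a_J}\rho^J<\infty$, and $R\{x/r\}^\dagger$ for the formal colimit of these over $\rho>r$.

The category $\IB$ is an elementary quasi-abelian category with enough flat projectives \cite{BK23,BKK}. Its derived category $\mathsf D(R)$ carries the left $t$-structure, whose heart is an abelian category containing $\IB$ as a full subcategory. We write $\pi_k$ for the homology objects, and call the objects of the heart \emph{discrete}.

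A \emph{weighted set} is a set $S$ with a function $w\colon S\to\R_{>0}$. The associated modules $\ell^1(S)$ are compact projective generators of $\IB$. For $E=\colim E_i$ we put
\[
E^S=\Hom(\ell^1(S),E)=\colim_i\Big\{(e_s)_{s\in S}\subset E_i:\ \sup_s\norm{e_s}/w(s)<\infty\Big\}.
\]
A sequence is strictly exact if and only if it is exact after applying $(-)^S$ for all $S$ \cite[\S2.1]{Sch}. Taking $S$ to be a point gives the underlying module. From now on the words \emph{Noetherian}, \emph{ideal} and \emph{flat}, and the undecorated symbol $\otimes$, refer to underlying rings and modules.

\subsection{Strictly Noetherian algebras}

\begin{definition}\label{def:strict}
Let $A$ be the formal colimit of a sequence of Banach $R$-algebras $A_i$ with injective transition maps. We call $A$ \emph{strictly Noetherian} if it is Noetherian and every matrix $\phi\colon A^k\to A^m$ has the following property.
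\begin{itemize}
\item[$(*)$] For each $i$ there are $j$ and $C$ such that every $g\in A_i^m\cap\im\phi$ equals $\phi(h)$ for some $h\in A_j^k$ with $\norm h\leq C\norm g$.
\end{itemize}
\end{definition}

Property $(*)$ is equivalent to the statement that, for all $S$, a family in $(A^m)^S$ whose members lie in $\im\phi$ belongs to $\phi((A^k)^S)$. To see that this statement implies $(*)$, let $S$ be the set of non-zero elements of $A_i^m\cap\im\phi$, weighted by their norms.

\begin{lemma}\label{lem:strict}
Let $A$ be strictly Noetherian.
\begin{enumerate}
\item Each $A^S$ is a flat $A$-module.
\item Each finitely generated $A$-module $M$ is canonically an object of $\IB$ with injective transition maps, and $M^S=M\otimes_AA^S$. Linear maps of such modules are strict, and exact sequences are strictly exact.
\item Quotient rings of $A$ are strictly Noetherian.
\item If $A\to B$ is a morphism of strictly Noetherian algebras and $M$ is finitely generated, then $\pi_k(M\Lotimes_AB)=\Tor_k^A(M,B)$.
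\end{enumerate}
\end{lemma}

\begin{proof}
If $\ker\phi=\im\psi$ over $A$, then $(*)$ for $\psi$ gives the same equality over $A^S$. This proves (1).

Let $M$ be the cokernel of $\phi$. An element of the closure of $A_i^m\cap\im\phi$ in $A_i^m$ is the sum of an absolutely convergent series in this submodule. By $(*)$ and the completeness of $A_j$, it lies in $\im\phi$. Hence the quotients $A_i^m/(A_i^m\cap\im\phi)$ are Banach modules. Their colimit satisfies $M^S=M\otimes_AA^S$, again by $(*)$. So it is independent of the presentation, and the rest of (2) follows from (1).

For (3), lift a matrix over $A/(f_1,\dots,f_l)$ to $A$, adjoin the columns $f_je_i$, and apply $(*)$. For (4), a resolution of $M$ by finite free modules is strictly exact by (2). It therefore computes $M\Lotimes_AB$, and we apply (2) over $B$.
\end{proof}

\begin{definition}
A Banach ring $R$ is \emph{dagger Noetherian} if $R\{x/r\}^\dagger$ is strictly Noetherian for all $n\geq0$ and $r\in\R_{>0}^n$. A \emph{dagger algebra} over such a ring is a quotient of some $R\{x/r\}^\dagger$ by an ideal.
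\end{definition}

\section{Noetherianity and strictness over the integers}\label{sec:Z}

Fix $r\in\R_{>0}^n$ and put $W=\Z\{x/r\}^\dagger$. We spread $W$ out over the interval $[0,1]$. A point $c>0$ stands for the absolute value $\abs{\cdot}^c$, and the point $0$ stands for all the non-archimedean absolute values together.

\subsection{The archimedean branch}

For $I=[a,b]\subset[0,1]$ with $b>0$, put $\abs\lambda_I=\max(\abs\lambda^a,\abs\lambda^b)$ for real $\lambda\neq0$, and $\abs0_I=0$. Let $\Lambda_I$ be $\Z$ if $a=0$ and $\R$ if $a>0$, with this norm. We write $\norm{\cdot}_{I,\rho}$ for the norm of $\Lambda_I\{x/\rho\}$, and keep $\norm\cdot_\sigma$ for the norm formed with the usual absolute value. For a closed interval $I\subset[0,1]$, possibly a point, define
\[
\cA(I)=\colim_{I',\ \rho>r}\Lambda_{I'}\{x/\rho\},\qquad \cA_c=\cA(\{c\}),
\]
where $I'$ runs over the closed intervals that are neighbourhoods of $I$ in $[0,1]$. All of these are subrings of $\R[[x]]$, and $\cA([0,1])=W$. If $I_1\subset I_2$, then $\cA(I_2)\subset\cA(I_1)$. An element or bounded family of $\cA_c$ comes from $\cA(I)$ for some neighbourhood $I$ of $c$.

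For $g=\sum a_Jx^J$, $0<\varepsilon\leq1$ and $\rho<\sigma^\varepsilon$, we have
\[
\norm g_\sigma^\varepsilon\leq\sum_J\abs{a_J}^\varepsilon\sigma^{\varepsilon J},\qquad
\sum_J\abs{a_J}^\varepsilon\rho^J\leq\norm g_\sigma^\varepsilon\prod_i(1-\rho_i/\sigma_i^\varepsilon)^{-1}.
\]
These inequalities give the following descriptions.
\begin{itemize}
\item For $c>0$, let $D_c\subset\C^n$ be the closed polydisc of radius $r^{1/c}$. Then $\cA_c$ is the ring of real series converging near $D_c$. Its ind-structure is defined by the norms $g\mapsto\abs{\,\norm g_\sigma}_I$, for $\sigma>r^{1/c}$ and $I$ a neighbourhood of $c$.
\item The ring $\cA_0$ consists of the integer series with $\norm g_{\rho^t}<\infty$ for some $\rho>r$ and $t\geq1$. Its ind-structure is defined by the norms $\norm g_{\rho^t}^{1/t}$. For integer series these are non-increasing in $t$.
\end{itemize}

\begin{lemma}\label{lem:cousin}
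Let $I=[a',b']$ with $a'>0$. Every $g\in\Lambda_I\{x/\rho\}$ is a sum $g'+g''$, where $g'$ has integer coefficients and
\[
\norm{g'}_{[0,b'],\rho}\leq\norm g_{I,\rho},\qquad\norm{g''}_{[a',1],\rho}\leq\norm g_{I,\rho}.
\]
Moreover, for $0<c\leq b\leq1$ and every weighted set $S$,
\[
\cA([0,c])^S+\cA([c,b])^S=\cA_c^S,\qquad\cA([0,c])^S\cap\cA([c,b])^S=\cA([0,b])^S.
\]
\end{lemma}

\begin{proof}
Round each coefficient $\lambda$ towards zero, so that $\lambda=m+\theta$ with $m\in\Z$, $\abs\theta<1$ and $\abs m,\abs\theta\leq\abs\lambda$. Then $\abs m_{[0,b']}=\abs m^{b'}$ and $\abs\theta_{[a',1]}=\abs\theta^{a'}$ are at most $\abs\lambda_I$. This gives the decomposition and the first equality. The second equality holds because $\abs\cdot_{I_1\cup I_2}=\max(\abs\cdot_{I_1},\abs\cdot_{I_2})$ for overlapping intervals.
\end{proof}

We use the following facts about a closed polydisc $D\subset\C^n$. The ring $\cO(D)$ is Noetherian \cite[Th\'eor\`eme I, 9]{Fri}. By the theorems of Oka and Cartan \cite{GR}, a sequence of finite free $\cO(D)$-modules is exact if and only if it is exact on the stalks at all points of $D$, and it is then exact on the stalks in a neighbourhood of $D$. Likewise, a vector lies in the image of a matrix over $\cO(D)$ if and only if it does so on all these stalks. Finally, submodules of $\cO_z^m$ are closed under uniform convergence near $z$. As $\cO(D_c)=\cA_c\otimes_\R\C$, these statements apply to $\cA_c$.

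\begin{lemma}\label{lem:arch}
For $c>0$, the algebra $\cA_c$ is strictly Noetherian. If $\ker\phi=\im\psi$ over $\cA_c$, then the same holds over $\cA_{c'}$ for all $c'$ near $c$.
\end{lemma}

\begin{proof}
Only $(*)$ does not follow directly from the facts above. Fix $\sigma>r^{1/c}$. The subspace $E=\R\{x/\sigma\}^m\cap\phi(\cA_c^k)$ is closed in $\R\{x/\sigma\}^m$. It is the union of the projections of the Banach spaces
\[
\{(g,h)\in E\times\R\{x/\sigma'\}^k:\phi(h)=g\},
\]
where $\sigma'$ runs through a sequence decreasing to $r^{1/c}$. By Baire's theorem and the open mapping theorem, one of these projections is surjective and open. So we can solve $\phi(h)=g$ with $\norm h_{\sigma'}\leq C\norm g_\sigma$. Applying $\abs\cdot_I$ to this inequality gives $(*)$.
\end{proof}

\subsection{The non-archimedean places}

\begin{lemma}\label{lem:nonarch}
The algebra $\cA_0$ is strictly Noetherian. For every matrix $\phi$ over $\cA_0$ there is a matrix $\psi$ over $\cA_0$ such that $\ker\phi=\im\psi$ over $\cA_c$ for all sufficiently small $c\geq0$.
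\end{lemma}

\begin{proof}
\emph{Step 1: leading terms.} Fix $m$, and positive real numbers $v_1,\dots,v_n$, $u_1,\dots,u_m$ that are linearly independent over $\Q$. For $\delta\geq0$, a monomial $\mu=x^Je_i$, and a vector $g=\sum a_\mu\mu\in\cA_0^m$, put
\[
\rho(\delta)=(r_je^{\delta v_j})_j,\qquad\omega_\delta(\mu)=\rho(\delta)^Je^{\delta u_i},\qquad\norm g_{\delta,t}=\sum_\mu\abs{a_\mu}\,\omega_\delta(\mu)^t.
\]
The norms $\norm\cdot_{\delta,t}^{1/t}$ with $\delta>0$ define the ind-structure of $\cA_0^m$. Write $\mu\succ\nu$ if $\omega_\delta(\mu)>\omega_\delta(\nu)$ for all small $\delta>0$. This is a total order, compatible with multiplication by $x^J$.

If $\norm g_{\delta,t}<\infty$, then only finitely many monomials of $g$ have $\omega_\delta$ above a given positive bound, because the coefficients are integers. Also, $\omega_\delta$ increases with $\delta$. Hence a non-zero $g$ has a leading monomial $\lm(g)$ and a leading term $\lt(g)$. Moreover, if all monomials of $g$ are $\prec\mu$, then there is $\delta_0>0$ such that
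\begin{equation}\label{eq:small}
\lim_{t\to\infty}\frac{\norm g_{\delta,t}}{\omega_\delta(\mu)^t}=0\quad\text{uniformly for $\delta$ in compact subsets of }(0,\delta_0].
\end{equation}
Indeed, for small $\delta_0$ all but finitely many monomials $\nu$ of $g$ satisfy $\omega_{\delta_0}(\nu)<\omega_0(\mu)$. After decreasing $\delta_0$, all of them satisfy $\omega_\delta(\nu)<\omega_\delta(\mu)$ for $0<\delta\leq\delta_0$. Dominated convergence gives the limit. It is uniform because the quotient is a convex function of $\delta$.

\emph{Step 2: division.} Let $N\subset\cA_0^m$ be a submodule. For each $\mu$, the leading coefficients of the elements of $N$ with leading monomial $\mu$, together with $0$, form an ideal $a_\mu\Z$. Choose finitely many leading terms that generate the $\Z[x]$-module spanned by all leading terms of $N$. If $a_\mu\ne0$, then $a_\mu\Z=a_{\mu'}\Z$, where $\mu'$ is the least common multiple of those monomials of the chosen terms that divide $\mu$. Hence there are $f_1,\dots,f_k\in N$ such that the leading term of any non-zero element of $N$ is a multiple of a single $\lt(f_i)$.

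By \eqref{eq:small}, for every small $\delta>0$ and all $t\geq t(\delta)$ we have
\[
\norm{f_i-\lt(f_i)}_{\delta,t}\leq\tfrac12\norm{\lt(f_i)}_{\delta,t}\qquad(1\le i\le k).
\]
Fix such a pair $(\delta,t)$ and an element $g\in N$ of finite norm. Put $g_0=g$. As long as $g_j\neq0$, put $g_{j+1}=g_j-p_jf_{i(j)}$, where $p_j$ is a term of $\Z[x]$ with $p_j\lt(f_{i(j)})=\lt(g_j)$. Then $\norm{g_{j+1}}\leq\norm{g_j}-\frac12\norm{\lt(g_j)}$, so that $\sum_j\norm{\lt(g_j)}\leq2\norm g$. If the process is infinite, it follows that $\omega_0(\lm(g_j))\to0$. So any given monomial is $\succ\lm(g_j)$ for large $j$, and $g_j\to0$ coefficientwise. With $q_i=\sum_{i(j)=i}p_j$, we obtain
\begin{equation}\label{eq:div}
g=\sum_iq_if_i,\qquad\norm{q_i}_{\rho(\delta)^t}\,\norm{\lt(f_i)}_{\delta,t}\leq2\norm g_{\delta,t},
\end{equation}
and all monomials of $q_i\lm(f_i)$ are $\preceq\lm(g)$.

Thus $N$ is finitely generated. Taking $t$-th roots in \eqref{eq:div} gives $(*)$ for the matrix $f=(f_1,\dots,f_k)$. If $\phi$ is any matrix with image $N$, then $f=\phi U$ and $\phi=fV$ for matrices $U,V$ over $\cA_0$. So $(*)$ holds for $\phi$ too.

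\emph{Step 3: syzygies.} Let the columns of $\psi$ generate $\ker\phi$ over $\cA_0$. We must show that for all small $c>0$, the kernel of $\phi$ over $\cA_c$ is generated by a fixed finite set of syzygies defined over $\cA_0$. This kernel is $U(\ker f)+\im(1-UV)$, so it suffices to treat $f$.

Write $\lt(f_i)=c_i\mu_i$. For $i<j$ such that $\mu_i$ and $\mu_j$ involve the same basis vector, let $\mu_{ij}$ be their least common multiple and put
\[
\kappa^0_{ij}=c_j\frac{\mu_{ij}}{\mu_i}e_i-c_i\frac{\mu_{ij}}{\mu_j}e_j\in\Z[x]^k.
\]
All monomials of $f(\kappa_{ij}^0)\in N$ are $\prec\mu_{ij}$. Dividing it as in \eqref{eq:div} gives a syzygy $\kappa_{ij}=\kappa_{ij}^0+\kappa^1_{ij}$ of $f$. Here the $l$-th entry of $\kappa_{ij}^1$, multiplied by $\mu_l$, has all its monomials $\prec\mu_{ij}$. Write also $f=f^0+f^1$, where $f^0$ consists of the leading terms.

Consider the complex $X\xrightarrow{\kappa}Y\xrightarrow{f}Z$ of finite free modules over $\R\{x/\rho(\delta)^t\}$. We use the $\ell^1$-norms in which the basis vectors of $X$, $Y$ and $Z$ have norms $\omega_\delta(\mu_{ij})^t$, $\omega_\delta(\mu_i)^t$ and $\omega_\delta(e_i)^t$. By \eqref{eq:small}, there is $\delta_1>0$ such that the operator norms of $\kappa^1$ and $f^1$ tend to $0$ as $t\to\infty$, uniformly for $\delta\in[\delta_1/2,\delta_1]$.

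The complex with differentials $\kappa^0,f^0$ is an $\ell^1$-direct sum, over the monomials $\mu$, of complexes of finite-dimensional real vector spaces. These are exact in the middle, since the $\kappa^0_{ij}$ generate the syzygies of the terms $c_i\mu_i$ over $\R[x]$. After its norms are divided by $\omega_\delta(\mu)^t$, the summand for $\mu$ depends only on the set of $i$ with $\mu_i\mid\mu$. Hence there are operators $h\colon Y\to X$ and $h'\colon Z\to Y$ with $\kappa^0h+h'f^0=1$, whose norms are bounded independently of $\delta$ and $t$.

For large $t$, the operator $T=\kappa h+h'f$ therefore satisfies $\norm{1-T}<1$. It agrees with $\kappa h$ on $\ker f$. So $T$ and $T^{-1}=\sum(1-T)^j$ preserve $\ker f$, and $y=\kappa hT^{-1}y$ for $y\in\ker f$. Thus $\ker f=\im\kappa$ for all $\delta\in[\delta_1/2,\delta_1]$ and all large $t$. Letting $\delta$ decrease to $\delta_1/2$, we get exactness over the ring of series converging near the closed polydisc of radius $\rho(\delta_1/2)^t$. This polydisc contains $D_{1/t}$, so $\ker f=\im\kappa$ over $\cA_{1/t}$.
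\end{proof}

\subsection{Gluing along the interval}

\begin{proposition}\label{prop:glue}
Let $\phi\colon W^k\to W^m$ be a matrix.
\begin{enumerate}
\item There is a matrix $\psi$ over $W$ with $\ker\phi=\im\psi$ over $\cA_c$ for all $c\in[0,1]$.
\item If a family $g\in(W^m)^S$ lies in $\phi((\cA_c^k)^S)$ for every $c$, then it lies in $\phi((W^k)^S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Call a matrix over $\cA(I)$ \emph{good on $I$} if its image is $\ker\phi$ over $\cA_c$ for all $c\in I$. By Lemmas \ref{lem:arch} and \ref{lem:nonarch}, we can subdivide $[0,1]$ into finitely many intervals that carry good matrices. So it suffices to take $\psi_1$ good on $[0,c]$ and $\psi_2$ good on $[c,b]$, where $0<c<b$, and to produce a matrix that is good on $[0,b]$.

We have $\psi_1=\psi_2U$ and $\psi_2=\psi_1V$, with $U$ and $V$ defined over some $\Lambda_I\{x/\rho\}$. Here $I=[a',b']$ is a neighbourhood of $c$ with $a'>0$. We norm matrices by the sum of the norms of their entries. Choose a matrix $U'$ of real polynomials so close to $U$ that $\Theta=V(U'-U)$ has norm at most $1/4$. Then $\psi_2U'=\psi_1(1+\Theta)$.

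Put $\Theta_0=\Theta$. Inductively, split $\Theta_j=\Theta_j'+\Theta_j''$ by Lemma \ref{lem:cousin} and put $\Theta_{j+1}=-\Theta\Theta_j''$. The series $X_1=\sum\Theta_j'$ and $X_2=\sum\Theta''_j$ converge over $\Lambda_{[0,b']}\{x/\rho\}$ and $\Lambda_{[a',1]}\{x/\rho\}$ respectively, and have norm at most $1/3$. Since $X_1+X_2=\Theta-\Theta X_2$, we have $(1+\Theta)(1-X_2)=1+X_1$. Therefore
\[
\psi'=\psi_1(1+X_1)=\psi_2U'(1-X_2)
\]
has entries in $\cA([0,c])\cap\cA([c,b])=\cA([0,b])$. It is good on $[0,c]$, because $1+X_1$ is invertible over $\cA([0,c])$.

Next, write $(1+X_1)^{-1}V=V_1+V_2$ with $V_1$ over $\cA([0,c])$ and $V_2$ over $\cA([c,b])$. Then $\psi''=\psi'V_1=\psi_2-\psi'V_2$ is also defined over $\cA([0,b])$. The matrix $(\psi',\psi'')$ is good on $[0,b]$.

(2) By compactness, we can solve $\phi(h)=g$ in bounded families on each interval of some subdivision. Suppose $h_1$ and $h_2$ are solutions over $\cA([0,c])$ and $\cA([c,b])$. By (1) and property $(*)$ for $\cA_c$, we have $h_1-h_2=\psi(l)$ for a bounded family $l$ over $\cA_c$. Split $l=l_1+l_2$ by Lemma \ref{lem:cousin}. Then $h_1-\psi(l_1)=h_2+\psi(l_2)$ is a solution over $\cA([0,b])$. We conclude by induction.
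\end{proof}

\subsection{A finiteness lemma}

Put $K=\bigcup_{0<c\leq1}D_c\subset\C^n$. Every $g\in W$ is holomorphic near $K$, since $\norm g_{\rho^t}\leq\norm g_\rho^t$ for $t\geq1$. Below, \emph{definable} refers to the structure $\R_{\mathrm{an},\exp}$, which is o-minimal \cite{DM}. In particular, a definable set has a finite triangulation by open simplices that is compatible with any finitely many definable subsets \cite[Chapter 8]{vdD}.

\begin{lemma}\label{lem:finite}
Let $f_1,\dots,f_k\in W$. As $g$ ranges over $W$, only finitely many sets occur as
\[
Z(g)=\{z\in K: g\notin(f_1,\dots,f_k)\cO_z\}.
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:glue}(1), there is a complex
\[
F_{n+1}\to\dots\to F_1\xrightarrow{f}F_0=W
\]
of finite free $W$-modules which is exact at $F_1,\dots,F_n$ over every $\cA_c$. Choose $\rho'>\rho>r$ such that all entries of its differentials lie in $\Z\{x/\rho'\}$, and such that $\log\rho_i=w_i/N$ for integers $w_i$ and $N\geq1$. The set
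\[
\Omega=\bigcup_{t\geq1}\{z:\abs{z_i}<\rho_i^t\text{ for all }i\}
\]
is an open neighbourhood of $K$, and both $\Omega$ and $K$ are definable.

We claim that every $h=\sum a_Jx^J\in\Z\{x/\rho'\}$ is a definable function on $\Omega$. The points of $\Omega$ are those of the form $z_i=\tau^{-w_i}u_i$ with $0<\tau\leq e^{-1/N}$ and $\abs{u_i}<1$. As the $a_J$ are integers, only finitely many non-zero $a_J$ have $w\cdot J\geq0$. So for large $M$,
\[
\tau^Mh(z)=\sum_Ja_J\tau^{M-w\cdot J}u^J
\]
is a power series in $(\tau,u)$. Since $\rho'>\rho$, it converges near the closed polydisc $\abs\tau\leq e^{-1/N}$, $\abs{u_i}\leq1$. It is thus a restricted analytic function, which proves the claim.

For $0\leq p\leq n$, let $E_p\subset\Omega$ be the set of $z$ at which the complex of vector spaces $F_\bullet(z)$ has homology in degree $p$. It is given by rank conditions, so it is definable. So is the set $E_p^\circ$ of points near which $E_p$ is a $C^1$-submanifold of real dimension $2(n-p)$. Triangulate $\Omega$ compatibly with $K$ and all the $E_p^\circ$. We will show that each $Z(g)$ is a union of simplices.

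Let $\mathcal F=\cO/(f_1,\dots,f_k)$. Choose an open neighbourhood $U\subset\Omega$ of $K$ on which $g$ is holomorphic and the complex of sheaves $F_\bullet\otimes\cO$ is exact in degrees $1,\dots,n$. Then $E_p\cap U$ is the locus where $\mathcal F_z$ is non-zero and has projective dimension at least $p$. This is an analytic set of dimension at most $n-p$ \cite[\S1]{ST}. The set $E_p^\circ\cap U$ is a complex manifold, because its tangent spaces are complex on a dense subset. It contains all regular points of $E_p\cap U$ of dimension $n-p$.

Let $\Sigma\subset U$ be the support of the class of $g$ in $\mathcal F$, so that $Z(g)=\Sigma\cap K$. Let $\Sigma_p$ be the union of the irreducible components of $\Sigma$ of codimension $p$. A local branch of $\Sigma_p$ at $z$ is defined by an associated prime of $\mathcal F_z$ of height $p$. By the Auslander--Buchsbaum formula, $\mathcal F_z$ then has projective dimension at least $p$. Thus $\Sigma_p$ is a union of $(n-p)$-dimensional components of $E_p\cap U$. It follows that $\Sigma_p\cap E_p^\circ$ is dense in $\Sigma_p$, and is open and closed in $E_p^\circ\cap U$. In particular, $\Sigma_p$ is the union of the closures in $U$ of the sets $\Sigma_p\cap\beta$, where $\beta$ runs over the simplices in $E_p^\circ$.

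Let $\alpha\subset K$ be a simplex which meets the closure of such a $\beta$. Then $\alpha$ is a face of $\beta$, or equals $\beta$. Each point of $\alpha$ has an open neighbourhood $V\subset U$ such that $V\cap\beta$ is connected. The set $\Sigma_p$ either contains $V\cap\beta$ or is disjoint from it. So the closure of $\Sigma_p\cap\beta$ meets $\alpha$ in an open and closed subset, which is empty or all of $\alpha$. Hence $Z(g)$ is a union of simplices.
\end{proof}

\begin{theorem}\label{thm:Z}
The Banach ring $\Z$ is dagger Noetherian. That is, $\Z\{x/r\}^\dagger$ is strictly Noetherian for every $n\geq0$ and every $r\in\R_{>0}^n$.
\end{theorem}

\begin{proof}
Let $\mathfrak a\subset W$ be an ideal and let $c\in[0,1]$. As $\cA_c$ is Noetherian, finitely many elements $f_1,\dots,f_k\in\mathfrak a$ generate $\mathfrak a\cA_c$. Each $g\in\mathfrak a$ then lies in $(f)\cA_{c'}$ for all $c'$ in some neighbourhood of $c$, which depends on $g$. For $c'>0$, this membership is equivalent to $Z(g)\cap D_{c'}=\emptyset$. By Lemma \ref{lem:finite}, a single neighbourhood of $c$ therefore works for all $g\in\mathfrak a$.

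By compactness of $[0,1]$, one finite subset of $\mathfrak a$ generates $\mathfrak a\cA_c$ for all $c$. It generates $\mathfrak a$ by Proposition \ref{prop:glue}(2), with $S$ a point. So $W$ is Noetherian. Property $(*)$ for $W$ follows from $(*)$ for the $\cA_c$ (Lemmas \ref{lem:arch} and \ref{lem:nonarch}) and Proposition \ref{prop:glue}(2).
\end{proof}

\begin{corollary}
The ring of integers $R$ of a number field, normed by the maximum over its complex embeddings, is dagger Noetherian.
\end{corollary}

\begin{proof}
As a Banach $\Z$-module, $R$ is finite free. So $R\{x/r\}^\dagger$ is finite free over $W$, and a matrix over it is also a matrix over $W$.
\end{proof}

\begin{example}\label{ex:omt}
For $n=1$ and $r<1$, the dagger algebra $\Z\{x/r\}^\dagger/(p)$ has underlying ring $\mathbb F_p[[x]]$. Restriction to a smaller radius is a bijective morphism but not an isomorphism, since it shrinks the Berkovich spectrum. So strictness over $\Z$ cannot be deduced from an open mapping theorem, as is done over fields in \cite[\S5.2]{BM}.
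\end{example}

\section{Analytifications as flat morphisms}\label{sec:flat}

In this section $R$ is dagger Noetherian and $A$ is a dagger algebra. The algebra $A\{y/s\}^\dagger=A\wotimes_RR\{y/s\}^\dagger$ is again a dagger algebra. The tensor product here agrees with the derived one, because $R\{y/s\}^\dagger$ is a filtered colimit of projectives. We write $B\sslash(a_1,\dots,a_k)$ for the derived quotient, which is represented by the Koszul complex \cite[\S5.1]{BM}. The proof below adapts the classical argument for flatness of rational localizations, as in \cite{Hub}.

\begin{theorem}\label{thm:flat}
Let $y=(y_1,\dots,y_n)$ and $s\in\R_{>0}^n$.
\begin{enumerate}
\item The map $A[y]\to A\{y/s\}^\dagger$ is flat.
\item Tensoring with $A\{y/s\}^\dagger$ takes exact sequences of finitely generated $A[y]$-modules to strictly exact sequences. In particular, if $a_1,\dots,a_k$ is a regular sequence in $A[y]$, then
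\[
A\{y/s\}^\dagger\sslash(a_1,\dots,a_k)\cong A\{y/s\}^\dagger/(a_1,\dots,a_k).
\]
\item If $g,f_1,\dots,f_n$ generate the unit ideal of $A$, then the derived rational localization $A\{y/s\}^\dagger\sslash(gy_1-f_1,\dots,gy_n-f_n)$ is discrete. It is a dagger algebra, and is flat over $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By induction we may assume $n=1$. Put $B=A\{z/s\}^\dagger$. As an $A$-module, $B$ is the colimit over $\sigma>s$ of $A^{S_\sigma}$, where $S_\sigma$ is $\N$ with weights $\sigma^{-i}$. By Lemma \ref{lem:strict}, $B$ is flat over $A$, and $M\otimes_AB\subset M[[z]]$ for finitely generated $M$. Passing to unions, this inclusion holds for all $A$-modules.

Regard $B$ as an $A[y]$-module via $y\mapsto z$. It has the flat resolution $B[y]\xrightarrow{z-y}B[y]$. So it suffices to show that $z-y$ is injective on $N[[z]]$ for each finitely generated $A[y]$-module $N$. If $(z-y)\sum n_iz^i=0$, then $yn_0=0$ and $n_i=yn_{i+1}$. Thus every $n_i$ is killed by a power of $y$. As $N$ is Noetherian, a single power $y^l$ kills all of them, and $n_i=y^ln_{i+l}=0$.

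(2) This follows from (1) and Lemma \ref{lem:strict}(2).

(3) The element $g$ is invertible modulo the elements $gy_i-f_i$. So their Koszul homology over $A[y]$ can be computed after inverting $g$, and their Koszul complex is a resolution of $A[1/g]$. By (2), the derived localization is the dagger algebra $A\{y/s\}^\dagger\otimes_{A[y]}A[1/g]$. By (1), it is flat over $A[1/g]$, hence over $A$.
\end{proof}

\section{Homotopy epimorphisms as localizations}\label{sec:hepi}

Until subsection \ref{sub:classical}, $R$ is an arbitrary Banach ring. A \emph{derived ring} is a simplicial commutative algebra in $\IB$, considered up to weak equivalence \cite{BKK}. The \emph{elements} of a derived ring $A$ form the ring $\underline A=\Hom(R,\pi_0A)$. The functor $\Hom(R,-)$ is exact on the heart.

Homotopy epimorphisms are stable under composition and base change. If $A\to A'$ and the composite $A\to A'\to B$ are homotopy epimorphisms, then so is $A'\to B$ \cite[\S3]{BM}. The map $R[y]\to R\{y/s\}^\dagger$ is a homotopy epimorphism \cite[Theorem 5.8]{BM}. The estimate needed for this, over any $R$, is that divided differences are bounded after decreasing the radius, since $i\sigma'^{\,i-1}\leq C\sigma^i$ for $\sigma'<\sigma$.

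\subsection{Derived dagger algebras and their spectra}

\begin{definition}
A \emph{derived dagger algebra} is a derived ring $A$ that admits a morphism $W=R\{x/r\}^\dagger\to A$ identifying $\pi_0A$ with the cokernel, in the heart, of a map $(a_1,\dots,a_k)\colon W^k\to W$ with $a_i\in W$. No condition is placed on $\pi_iA$ for $i>0$.
\end{definition}

This class contains the derived quotients $W\sslash(a_1,\dots,a_k)$ and, if $R$ is dagger Noetherian, the dagger algebras. It is closed under $A\mapsto A\{y/s\}^\dagger$ and under derived quotients by finitely many elements.

The \emph{spectrum} $\cM(A)$ is the set of equivalence classes of morphisms from $A$ to complete valued fields, with the weakest topology making $\abs b$ continuous for all $b\in\underline A$. It is the zero locus of the $a_i$ in the compact space $\bigcap_{\rho>r}\cM(R\{x/\rho\})$. We write $\cH(\xi)$ for the completed residue field of a point $\xi$.

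If $\cM(A)$ is empty, then by compactness the $a_i$ have no common zero on some $\cM(R\{x/\rho\})$. They then generate the unit ideal by \cite[Theorem 1.2.1]{Ber}, and so $A=0$. Applying this to $A\sslash b$ shows that an element $b$ without zeros is a unit.

For $b\in\underline A$ and $\lambda>0$, the algebras $A\{y/\lambda\}^\dagger\sslash(y-b)$ and $A\{\lambda y\}^\dagger\sslash(by-1)$ have spectra $\{\abs b\leq\lambda\}$ and $\{\abs b\geq\lambda\}$. A finite intersection $U$ of such sets is a \emph{Laurent subset}, and the corresponding tensor product $A_U$ is a \emph{Laurent localization}. If only factors of the first kind occur, it is a \emph{Weierstrass localization}. These are homotopy epimorphisms \cite[\S6]{BM}. We write $M_U=M\Lotimes_AA_U$. Finitely many pairs $(b,\lambda)$ generate a \emph{Laurent cover}, whose members are obtained by choosing one of the two inequalities for each pair.

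The next lemma is a form of Tate's argument; compare \cite{BaK} and \cite[Lecture 5]{CS}.

\begin{lemma}\label{lem:laurent}
Let $A$ be a derived dagger algebra.
\begin{enumerate}
\item A derived $A$-module $M$ vanishes if $M_U=0$ for all members $U$ of a Laurent cover.
\item Every open cover of $\cM(A)$ is refined by a Laurent cover.
\item If $U=\cM(A)$, then $A\to A_U$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
The localizations of $R[T]$ at $\abs T\leq\lambda$ and $\abs T\geq\lambda$ are $L_\leq=R\{T/\lambda\}^\dagger$ and $L_\geq=R\{\lambda T^{-1}\}^\dagger[T]$. Both map to the algebra $L_=$ of Laurent series that overconverge on $\abs T=\lambda$. The sequence
\[
0\to R[T]\to L_\leq\oplus L_\geq\to L_=\to0
\]
is split exact over $R$, as one sees by separating positive and negative powers. Tensor it with $M$ along $T\mapsto b$. If one of the two localizations of $M$ vanishes, then so does the last term, and $M$ is equivalent to the other localization. This gives (1) by induction.

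If $\abs b\leq s$ on $\cM(A)$, then for $\lambda>s$ the localization at $\abs b\geq\lambda$ has empty spectrum and so is zero. Hence $A$ is equivalent to its localization at $\abs b\leq\lambda$. Taking the colimit as $\lambda$ decreases to $s$ proves (3) for $\{\abs b\leq s\}$. The opposite inequality is treated in the same way, and the general case follows.

For (2), each point satisfies finitely many strict inequalities $\abs{b_j}<\lambda_j$ or $\abs{b_j}>\lambda_j$ such that the corresponding closed Laurent subset lies in a member of the cover. Finitely many of these open sets cover $\cM(A)$. Take the Laurent cover generated by all the pairs that occur. A non-empty member meets one of the open sets, and so is contained in the corresponding closed one.
\end{proof}

By (3), a morphism $A\to C$ of derived dagger algebras factors through $A_U$ whenever $\cM(C)$ maps into $U$. The factorisation is unique because $A\to A_U$ is a homotopy epimorphism. In particular, $A_U$ depends only on $U$. Also, elements $b_i$ with $\abs{b_i}\leq s_i$ on $\cM(A)$ can be substituted for the variables of $A\{y/s\}^\dagger$, compatibly with morphisms.

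\begin{lemma}\label{lem:fp}
Let $A\to B$ be a morphism of derived dagger algebras. There is an $A$-algebra morphism $A\{y/s\}^\dagger\to B$ identifying $\pi_0B$ with the quotient of $\pi_0A\{y/s\}^\dagger$ by finitely many elements. Hence $B\Lotimes_AC$ is a derived dagger algebra for every derived dagger algebra $C$ over $A$.
\end{lemma}

\begin{proof}
Write $\pi_0A=W/(a)$ and $\pi_0B=W'/(b)$, with $W=R\{x/r\}^\dagger$ and $W'=R\{y/s\}^\dagger$. Let $p_i\in W'$ lift the image of $x_i$ in $\underline B$. Then $\abs{p_i}\leq r_i$ on $\cM(B)$. By Lemma \ref{lem:laurent}(3), the map $\pi_0B\to(W\wotimes_RW')/(b,x-p)$ is an isomorphism. The maps $W\to A\to B$ and $W'\to B$ induce a retraction of it, which is therefore its inverse. This inverse kills the $a_i$, so $\pi_0B=\pi_0A\{y/s\}^\dagger/(b,x-p)$.
\end{proof}

\subsection{The Gerritzen--Grauert theorem}

\begin{proposition}\label{prop:local}
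Let $A\to B$ be a morphism of derived dagger algebras such that $\pi_0(B\Lotimes_AB)\to\pi_0B$ is an isomorphism.
\begin{enumerate}
\item The map $\cM(B)\to\cM(A)$ is injective and preserves completed residue fields.
\item Each $\xi\in\cM(A)$ has a Laurent neighbourhood $U$ with a factorisation $A_U\to A'\to B_U$, where $A'$ is a Weierstrass localization of $A_U$ and $\pi_0B_U$ is the quotient of $\pi_0A'$ by finitely many elements.
\item If the ideal $\mathfrak j\subset\underline{A'}$ generated by these elements satisfies $\mathfrak j=\mathfrak j^2$, then $\pi_0A'\cong\pi_0B_U$ after shrinking $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By hypothesis, any two $A$-algebra morphisms from $B$ to a Banach algebra agree. Let $\zeta\in\cM(B)$ lie over $\xi$. The algebraic tensor product $\cH(\zeta)\otimes_{\cH(\xi)}\cH(\zeta)$ embeds in the completed one. This is Gruson's theorem \cite[\S3.2]{Gru} in the non-archimedean case, and is clear for $\R$ and $\C$. So $b(\zeta)\otimes1=1\otimes b(\zeta)$ for all $b\in\underline B$, which forces $b(\zeta)\in\cH(\xi)$. Hence $\cH(\zeta)=\cH(\xi)$. Two points over $\xi$ now give two $A$-algebra morphisms $B\to\cH(\xi)$, so they coincide.

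(2) If $\xi$ is not in the image of $\cM(B)$, choose $U$ disjoint from this compact image and take $A'=0$. Otherwise let $\zeta$ be the point over $\xi$. By Lemma \ref{lem:fp},
\[
\pi_0B=\pi_0A\{y/s\}^\dagger/(f_1,\dots,f_k),\qquad y=(y_1,\dots,y_n).
\]
We lift the $f_j$ to $E\{y/\sigma\}$, where $\sigma>s$ and $E=R\{x/\rho\}$ is a Banach algebra occurring in the presentation of $A$. Put $\eta=y(\zeta)\in\cH(\xi)^n$.

The Jacobian matrix of the $f_j$ with respect to $y$ has rank $n$ at $\zeta$. Otherwise, a non-zero vector $v$ in its kernel would give a second $A$-algebra morphism $B\to\cH(\xi)[\epsilon]/(\epsilon^2)$, namely $y\mapsto\eta+v\epsilon$. After renumbering, the column $f=(f_1,\dots,f_n)$ therefore has invertible Jacobian $Df(\eta)$. Fix $s<\sigma'<\sigma''<\sigma$, and a number $L$ larger than the absolute values of the entries of $Df(\eta)^{-1}$.

We first solve a universal equation. For $\theta>0$, consider the Banach algebra
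\[
E_\theta=E\{Y/\sigma',\ G/L,\ P/\theta,\ Z/\theta\},
\]
where $Y,P$ are vectors of $n$ variables and $G,Z$ are $n\times n$ matrices of variables. Write $f(Y+u)=f(Y)+Df(Y)u+Q(Y,u)$. On the ball $\norm u\leq2nL\theta$ in $E_\theta^n$, with the maximum norm, the remainder $Q$ has norm $O(\theta^2)$ and Lipschitz constant $O(\theta)$. So for small $\theta$, the map
\[
u\longmapsto-GP-Zu-G\,Q(Y,u)
\]
is a contraction of this ball. Its fixed point $u$ satisfies
\begin{equation}\label{eq:newton}
G\,f(Y+u)=G\,(f(Y)-P)+(G\,Df(Y)-1-Z)\,u.
\end{equation}
Divided differences give a matrix $\Delta(y,y')$ over $E\{y/\sigma'',y'/\sigma''\}$ with
\[
f(y)-f(y')=\Delta(y,y')(y-y'),\qquad\Delta(y,y)=Df(y).
\]
For small $\theta$ we may put $y'=Y+u$ in this identity, working in $E_\theta\{y/\sigma'\}$.

Fractions of elements of $\underline A$ are dense in $\cH(\xi)$. So on a Laurent neighbourhood $U$ of $\xi$ there are a vector $Y_0$ and a matrix $G_0$ over $\underline{A_U}$ whose values at $\xi$ are within $\theta$ of $\eta$ and $Df(\eta)^{-1}$, and which satisfy entrywise
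\[
\abs{Y_0}<\sigma',\qquad\abs{G_0}<L,\qquad\abs{f(Y_0)}<\theta,\qquad\abs{G_0Df(Y_0)-1}<\theta.
\]
These inequalities hold first at $\xi$, and then on all of $U$ after shrinking it. Substituting $Y_0$, $G_0$, $f(Y_0)$ and $G_0Df(Y_0)-1$ for $Y$, $G$, $P$ and $Z$ gives a homomorphism $E_\theta\to\underline{A_U}$. It kills the right hand side of \eqref{eq:newton}. Let $b$ be the image of $Y+u$. As $f(y)=0$ in $\underline{B_U}$, we obtain
\[
G_0\,\Delta(y,b)\,(y-b)=0\quad\text{in }\underline{B_U}^{\,n}.
\]

We have $b(\xi)=\eta+O(\theta)$, so the value of $G_0\Delta(y,b)$ at $\zeta$ tends to the identity as $\theta\to0$. Fix $\theta$ so that this value is invertible. The zero set of $\det(G_0\Delta(y,b))$ in $\cM(B_U)$ is compact and has no point over $\xi$. After shrinking $U$ it is empty, so the determinant is a unit and $y=b$. Thus $A_U\{y/s\}^\dagger\to B_U$ factors through $A'=A_U\{y/s\}^\dagger\sslash(y-b)$, and $\pi_0B_U=\pi_0A'/(f_1,\dots,f_k)$.

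(3) We may assume that $\zeta$ exists. As $\mathfrak j$ is finitely generated, it is generated by an idempotent $e$. The only point of $\cM(A')$ over $\xi$ is the image of $\zeta$, and $e$ vanishes there. Shrink $U$ so that it avoids the image of the compact set $\{e=1\}$. Then $1-e$ is a unit, and so $e=0$.
\end{proof}

\begin{theorem}\label{thm:GG}
Let $R$ be any Banach ring and $A\to B$ a morphism of derived dagger algebras over $R$. Let $K$ be the image of $\cM(B)$ in $\cM(A)$. The following are equivalent:
\begin{enumerate}
\item $A\to B$ is a homotopy epimorphism;
\item there is a Laurent cover of $\cM(A)$ such that $A_U\to B_U$ is a Weierstrass localization for each member $U$;
\item for every morphism of derived dagger algebras $A\to C$ such that $\cM(C)$ maps into $K$, the space of $A$-algebra morphisms $B\to C$ is contractible.
\end{enumerate}
In this case $\cM(B)\to K$ is a homeomorphism.
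\end{theorem}

\begin{proof}
Assume (1). Let $\xi\in\cM(A)$, and take $A_U\to A'\to B_U$ as in Proposition \ref{prop:local}. Then $A'\to B_U$ is a homotopy epimorphism. Its fibre $I$ is connective and satisfies $I\Lotimes_{A'}B_U=0$. On $\pi_0$, this says that the generators of $\mathfrak j$ define an epimorphism $(\pi_0I)^k\to\pi_0I$. The image of $\Hom(R,\pi_0I)$ in $\underline{A'}$ is $\mathfrak j$, so $\mathfrak j=\mathfrak j^2$.

After shrinking $U$, we therefore have $\pi_0A'\cong\pi_0B_U$. The lowest non-zero homotopy object of $I$ would now survive in $I\Lotimes_{A'}B_U$. So $I=0$, and $A_U\to B_U$ is a Weierstrass localization. This property passes to smaller Laurent subsets, and Lemma \ref{lem:laurent}(2) gives (2).

Assume (2), and let $C$ be as in (3). For each member $U$, the map $C_U\to(C\Lotimes_AB)_U$ is a Weierstrass localization whose inequalities hold on all of $\cM(C_U)$. By Lemma \ref{lem:laurent}(3) and (1), the map $C\to C\Lotimes_AB$ is an equivalence. This gives (3).

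Assume (3). Both $B$ and $B\Lotimes_AB$ are initial among the derived dagger $A$-algebras whose spectrum maps into $K$. So they are equivalent, which is (1).

The last statement follows from Proposition \ref{prop:local}(1) and compactness.
\end{proof}

\subsection{Covers}

\begin{theorem}\label{thm:cover}
Let $R$ be any Banach ring, and let $(A\to B_i)_i$ be a finite family of homotopy epimorphisms of derived dagger algebras. The following are equivalent:
\begin{enumerate}
\item the sets $\cM(B_i)$ cover $\cM(A)$;
\item the augmented \v{C}ech complex, that is, the derived tensor product $F$ over $A$ of the modules $\fib(A\to B_i)$, is zero;
\item the functors $-\Lotimes_AB_i$ are jointly conservative on derived $A$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Theorem \ref{thm:GG} and Lemma \ref{lem:laurent}(1), we may suppose that each $B_i$ is a Weierstrass localization, given by inequalities $\abs{b_{ij}}\leq s_{ij}$. For $\epsilon>0$, define $B_i^\epsilon$ and $F^\epsilon$ using the radii $s_{ij}+\epsilon$. Let $U$ be a non-empty member of the Laurent cover generated by the pairs $(b_{ij},s_{ij}+\epsilon)$. It meets some $\cM(B_i)$, and so is contained in $\cM(B_i^\epsilon)$. Then $\fib(A\to B_i^\epsilon)_U=0$, and $F_U^\epsilon=0$. Hence $F^\epsilon=0$, and $F=\colim_{\epsilon\to0}F^\epsilon=0$.

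If $M\Lotimes_AB_i=0$ for all $i$, then $M\cong M\Lotimes_AF$. So (2) implies (3).

If (1) fails, some non-empty Laurent subset $U$ is disjoint from all the $\cM(B_i)$. Then $A_U\neq0$, but $A_U\Lotimes_AB_i=0$ for all $i$. So (3) fails.
\end{proof}

\subsection{The underived theory}\label{sub:classical}

Let $R$ be dagger Noetherian. A morphism of dagger algebras $A\to B$ is an \emph{affinoid domain embedding} if every morphism of dagger algebras $A\to C$ for which $\cM(C)$ maps into the image of $\cM(B)$ factors uniquely through $B$. This is the classical definition, and it involves no derived objects.

\begin{theorem}\label{thm:classical}
Let $R$ be dagger Noetherian, for instance $R=\Z$.
\begin{enumerate}
\item A morphism of dagger algebras $A\to B$ is a homotopy epimorphism if and only if it is an affinoid domain embedding.
\item Such a morphism is flat, and $B\Lotimes_AC\cong B\wotimes_AC$ for every dagger algebra $C$ over $A$.
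\item A finite family of such morphisms $A\to B_i$ is jointly conservative if and only if it is jointly surjective on spectra. In that case the following complex is strictly exact:
\[
0\to A\to\prod_iB_i\to\prod_{i<j}B_i\wotimes_AB_j\to\cdots.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) One implication is part of Theorem \ref{thm:GG}. Conversely, let $A\to B$ be an affinoid domain embedding. By Lemmas \ref{lem:fp} and \ref{lem:strict}, $\pi_0(B\Lotimes_AB)$ is a dagger algebra. The two maps from $B$ to it agree by the universal property, so Proposition \ref{prop:local} applies. By Theorem \ref{thm:flat}(3), the algebras $A'$ and $B_U$ are dagger algebras, with $B_U=A'/\mathfrak j$.

The spectrum of $A'/\mathfrak j^2$ is that of $B_U$. So there is an $A$-algebra morphism $B\to A'/\mathfrak j^2$, and it extends to $B_U$. The resulting map $A'/\mathfrak j\to A'/\mathfrak j^2$ is a morphism of $A'$-algebras, because $A\to A'$ is an epimorphism. Hence $\mathfrak j=\mathfrak j^2$, and $A'\cong B_U$ after shrinking $U$. By Lemma \ref{lem:laurent}(2), condition (2) of Theorem \ref{thm:GG} holds.

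(2) For any dagger algebra $C$ and any Laurent cover, $C\to\prod_UC_U$ is faithfully flat. It is flat by Theorem \ref{thm:flat}(3). For a maximal ideal $\mathfrak m$, the non-zero dagger algebra $C/\mathfrak m$ has a point. This point lies in some $U$, and then $\mathfrak mC_U\neq C_U$.

Take a Laurent cover as in Theorem \ref{thm:GG}(2). The maps $A\to A_U\to B_U$ are flat, so $A\to B$ is flat. Next, write $B$ as a quotient of $A\{y/s\}^\dagger$ and resolve it by finite free modules. This represents $B\Lotimes_AC$ by a complex of finite free modules over $C'=C\{y/s\}^\dagger$. Its base change to $C'_U$ represents a Weierstrass localization of $C_U$, which is discrete. By faithful flatness the complex is exact in positive degrees, and Lemma \ref{lem:strict}(2) gives the claim.

(3) This follows from (2) and Theorem \ref{thm:cover}.
\end{proof}

\section{Hochschild homology}\label{sec:HH}

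Let $R$ be dagger Noetherian. Every abstract $R$-module $N$ is the union of its finitely generated submodules. By Lemma \ref{lem:strict}, it thereby becomes an object of $\IB$ with $N^S=N\otimes_RR^S$. This \emph{fine structure} functor is exact. On derived categories it is the colimit-preserving symmetric monoidal functor that sends $R$ to $R$, and on polynomial rings it gives the fine structure of \cite[\S4.1]{BM}.

For a derived ring $A$, put $\mathbb{HH}(A)=A\Lotimes_{A\Lotimes_RA}A$. For an abstract $R$-algebra $P$, we write $\HH_k(P/R)$ for its derived Hochschild homology. This is ordinary Hochschild homology when $P$ is flat over $R$.

\begin{theorem}\label{thm:HH}
Let $R$ be dagger Noetherian, for instance $R=\Z$. Let $P=R[x]/\mathfrak i$ be a finitely generated $R$-algebra, and put $P^\dagger=R\{x/r\}^\dagger/\mathfrak iR\{x/r\}^\dagger$. Then $P\to P^\dagger$ is a flat homotopy epimorphism. For all $k$ there is an isomorphism
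\[
\pi_k\mathbb{HH}(P^\dagger)\cong P^\dagger\otimes_P\HH_k(P/R),
\]
where the right hand side is a finitely generated $P^\dagger$-module with its canonical ind-Banach structure.
\end{theorem}

\begin{proof}
A resolution of $P$ by finite free $R[x]$-modules is strictly exact for the fine structure. By Theorem \ref{thm:flat}, we get $P^\dagger\cong P\Lotimes_{R[x]}R\{x/r\}^\dagger$, and $P^\dagger$ is flat over $P$. By base change, $P\to P^\dagger$ is a homotopy epimorphism. Therefore \cite[Proposition 7.1]{BM} gives
\[
\mathbb{HH}(P^\dagger)\cong P^\dagger\Lotimes_P\mathbb{HH}(P).
\]
Here $\mathbb{HH}(P)$ is the algebraic Hochschild complex with the fine structure. Its homology modules are finitely generated over $P$, because $R$ is Noetherian and $P$ is of finite type. So it is represented by a complex of finite free $P$-modules in non-negative degrees. After tensoring with $P^\dagger$, the differentials are strict by Lemma \ref{lem:strict}(2), and the homology is computed by flatness.
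\end{proof}

\begin{example}
If $P$ is smooth over $\Z$, the Hochschild--Kostant--Rosenberg theorem gives $\pi_k\mathbb{HH}(P^\dagger)\cong P^\dagger\otimes_P\Omega^k_{P/\Z}$. If $\mathfrak i\subset\Z[x]$ is generated by a regular sequence, its Koszul complex over $\Z\{x/r\}^\dagger$ is a strictly exact resolution of $P^\dagger$ by Theorem \ref{thm:flat}(2). For overconvergent analytifications over $\Z$, this settles the question in \cite[Example 7.5]{BM}. The Hochschild homology of $P^\dagger$, including its torsion, is then obtained from that of $P$ by flat base change.
\end{example}

\end{document}
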